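\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{\bf Largest Population of the Top Level in Coherently Driven Ladder Atoms: an Exact Result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The steady-state population of the top level of an $N$-level ladder atom is maximised over all field strengths and detunings, without perturbation theory. Let $r$ be the decay rate of the top level divided by that of the fastest intermediate level. Suppose that all levels decay to the ground state and that the other intermediate levels are at least three times slower than the fastest. Then the supremum is $(1+r)/(1+2\sqrt{2r(1+r)})$ for $r\le(\sqrt2-1)/2$, and $1/2$ for larger $r$. No time-independent Hamiltonian exceeds this value, and explicit detuned ladder fields approach it. Resonant fields never reach $1/2$ in a four-level ladder. For arbitrary decay rates the bound $\max\{1/2,1/(1+2\sqrt r)\}$ holds and is optimal uniformly in $N$. For small $r$ the best constant fields leave a fraction $2\sqrt{2r}$ of a four-level ladder outside the top level. When the first excited level is the fastest, pulses reduce this to $2\sqrt r$, and no time-dependent field does better to leading order.
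\end{abstract}

\section{Introduction}

Coherent fields can hold more than half of an atom's population in an excited level if a third level takes part. Whitley and Stroud \cite{ws} predicted this for the three-level cascade. Cohen-Tannoudji and Reynaud \cite{ctr} used dressed states to optimise the upper population for two saturating resonant fields. A related transfer occurs in $\Lambda$ systems with unequal decay rates \cite{zanon}. For the four-level ladder, Sandhya \cite{sns} expanded to second order in the middle Rabi frequency and found that the upper levels are best populated when $\Omega_1=\Omega_3$. These optimisations are made within one family of fields and leave open how much other fields can gain.

Sauer, Gneiting and Buchleitner \cite{sauer} showed how to treat all Hamiltonians at once: in a steady state the dissipator must leave the spectrum of $\rho$ unchanged. This condition has been restated in the eigenbasis of $\rho$ \cite{linowski}, and a similar reduction exists for time-dependent control \cite{malvetti}. What remains is a non-convex problem. Its usual relaxation, which keeps only the purity, is not sharp here. To my knowledge the global maximum for a ladder atom has not been determined before.

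In this paper I determine it for the model of \cite{sns}, extended to any number of levels, in a range of decay rates that includes those of \cite{sns}. Section 2 sets up the model. Sections 3 and 4 treat resonant and detuned fields. Section 5 allows other decay paths and pulsed fields. The longer proofs are in the Appendix.

\section{Equation of motion}

Level 1 is stable, and level $j\ge2$ decays to it at the rate $\Gamma_j>0$. With $N\ge3$ and $G={\rm diag}(0,\Gamma_2,\dots,\Gamma_N)$,
\begin{equation}
\dot\rho=-i[H,\rho]-\tfrac12\{G,\rho\}+\Tr(G\rho)\,\ket1\bra1 .\label{eom}
\end{equation}
In the rotating wave approximation a \emph{ladder} Hamiltonian is
\[
H=\sum_jE_j\ket j\bra j+\sum_{j<N}\Omega_j\big(\ket j\bra{j+1}+\ket{j+1}\bra j\big),
\]
where $E_j=-(\Delta_1+\dots+\Delta_{j-1})$ and the $\Delta_j$ are the detunings. For $N=4$ this is Eq.~(1) of \cite{sns}, with $\Gamma_4$ read for $\Gamma_3$ in its last line. Levels $2,\dots,N-1$ are called intermediate, and
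\[
\Gamma=\max_{1<j<N}\Gamma_j,\qquad r=\Gamma_N/\Gamma .
\]

For a steady state other than $\ket1\bra1$ put $P=\rho/\Tr(G\rho)$. Then
\begin{equation}
i[H,P]=\ket1\bra1-\tfrac12\{G,P\}.\label{lyap}
\end{equation}
The left side has zero expectation in each unit eigenvector $v$ of $P$. Hence, for any $H$, the eigenvalue $p_v$ obeys
\begin{equation}
p_v\bra vG\ket v=|v_1|^2 .\label{bal}
\end{equation}
This is the condition of \cite{sauer,linowski} for the present dissipator.

Conversely, let $H$ have a simple spectrum, with $\ket1$ not an eigenvector, and replace it by $sH$ with $s\to\infty$. Every limit point of the steady states commutes with $H$. The dissipator has zero diagonal in the eigenbasis of $H$ for every $s$. The limit is therefore diagonal in that basis, with weights proportional to the $p_v$ of (\ref{bal}). This is the familiar strong-field limit \cite{ws,ctr}.

\section{Resonant driving fields}

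Take $N=4$, all $\Delta_j=0$ and $\Omega_1=\Omega_3\gg\Omega_2\gg\Gamma_j$, which is the matching condition of \cite{sns}. Each dressed state has weight $1/4$ on each level, so (\ref{bal}) gives $\rho_{44}\to1/4$.

Other resonant fields are limited by a sum rule. Let all $\Omega_j\ne0$, and put $A=-iH-G/2$ and $S={\rm diag}(1,-1,1,\dots)$. An undamped eigenvector of $A$ would have to be $\ket1$, which is not an eigenvector. Hence $P=\int_0^\infty e^{At}\ket1\bra1e^{A^\dagger t}dt$. On resonance $SAS=A^\dagger$, so with $\ket\psi=A^{-1}\ket1$,
\begin{equation}
\Tr(SP)=\int_0^\infty\bra1e^{2At}\ket1\,dt=-\tfrac12\bra1A^{-1}\ket1=\tfrac14\bra\psi G\ket\psi>0 .
\end{equation}
The odd levels thus always hold more population than the even ones. In particular $\rho_{22}+\rho_{44}<1/2$ for all resonant fields and all decay rates.

\section{Detuned driving fields}

Detuning can remove a level from the ladder. Take a ladder with nonzero couplings, whose spectrum is therefore simple, and pick a link with coupling $u$. Replace the link by a new level of energy $E$, coupled to its neighbours by $\Omega,\Omega'=O(\sqrt E)$ with $\Omega\Omega'=-uE$. Raise the neighbours by $\Omega^2/E$ and $\Omega'^2/E$. Eliminating the new level from the eigenvalue equation returns the old Hamiltonian up to $O(1/E)$. As $E\to\infty$ the eigenvectors tend to the old ones and to the new level, which is empty by (\ref{bal}). Repeating this step, strong ladder fields reproduce any shorter ladder from 1 to $N$.

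Keeping only levels 1 and $N$ gives $\rho_{NN}\to1/2$. Now keep the fastest intermediate level as well, and drive the two effective transitions resonantly with intensity ratio $x$. This is the dark-state arrangement of \cite{ws,ctr}. One dressed state is proportional to $\sqrt x\ket1+\ket N$. The other two are equal mixtures of the fast level and the bright state, which is proportional to $\ket1-\sqrt x\ket N$. In units with $\Gamma=1$, Eq.~(\ref{bal}) gives them the weights $x/r$, $q$ and $q$, where $q=1/(1+(1+r)x)$. Thus
\begin{equation}
\rho_{NN}\to\frac{1+r}{1+(1+r)x+2r/x},
\end{equation}
which is largest at $x=\tau\equiv\sqrt{2r/(1+r)}$. For all decay rates, ladder fields therefore approach
\begin{equation}
M(r)=\begin{cases}\dfrac{1+r}{1+2\sqrt{2r(1+r)}},& r\le r_0\equiv\dfrac{\sqrt2-1}2,\\[2ex]
1/2,& r\ge r_0 .\end{cases}
\end{equation}
The main result is that this cannot be improved.

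\begin{theorem}
Suppose that all intermediate levels but one have $\Gamma_j\le\Gamma/3$. Then every steady state of (\ref{eom}), for every Hermitian $H$, satisfies $\rho_{NN}\le M(r)$. Hence $M(r)$ is the supremum of $\rho_{NN}$ both over ladder Hamiltonians and over all Hamiltonians.
\end{theorem}

Under this hypothesis the top level can hold more than half of the population if and only if $r<r_0$. For such $r$, with $N=4$ and $\Gamma=\Gamma_2$, the condition that replaces $\Omega_1=\Omega_3$ is
\begin{equation}
\Omega_2\Omega_3=\sqrt\tau\,\Omega_1E_3,\qquad E_2=\Omega_2^2/E_3,\qquad E_4=\Omega_3^2/E_3,\label{match}
\end{equation}
in the regime $\Gamma_j\ll\Omega_1\ll\Omega_2\sim\Omega_3\ll E_3$.

For the rates of \cite{sns}, $(\Gamma_2,\Gamma_3,\Gamma_4)=(6,1,1)$, the supremum is $7/(6+2\sqrt{14})\approx0.519$. This is more than twice the value $1/4$ found above. For $r=10^{-3}$ it is $0.919$. The purity condition of \cite{sauer} does not give Theorem 1: for the rates $(6,1,1)$ it is satisfied by ${\rm diag}(7,2,0,12)/21$, which has $\rho_{44}=4/7$.

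Two further results need no hypothesis on the intermediate rates.

\begin{theorem}
For all $N$, all decay rates and every Hermitian $H$, a steady state of (\ref{eom}) satisfies $\rho_{NN}\le\max\{1/2,\,1/(1+2\sqrt r)\}$. No smaller function of $r$ alone has this property.
\end{theorem}

To see that the bound is optimal, let all $m=N-2$ intermediate rates equal 1. Choose as eigenvectors of $H$ the dark state and $m+1$ further vectors, each with weight $1/(m+1)$ on the bright state. Equation (\ref{bal}) gives $\rho_{NN}\to(m+r)/[m+(m+r)x+(m+1)r/x]$. For $x=\sqrt r$ this tends to $1/(1+2\sqrt r)$ as $m\to\infty$. For small $r$, the case $m=2$ already exceeds $M(r)$, so the hypothesis of Theorem 1 cannot be dropped for general $H$. A four-level \emph{ladder}, however, gains nothing from a second fast level to leading order.

\begin{theorem}
For $N=4$ and any fixed $\Gamma_2,\Gamma_3$, the supremum of $\rho_{44}$ over ladder Hamiltonians is $1-2\sqrt{2r}\,(1+o(1))$ as $\Gamma_4\to0$.
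\end{theorem}

I have not found the exact ladder supremum when $\Gamma_2$ and $\Gamma_3$ differ by less than a factor of three and $r<1/4$. There it lies between $M(r)$ and $1/(1+2\sqrt r)$.

\section{Cascade decay and pulsed fields}

Now let level $j$ decay to the levels $l<j$ at rates $\Gamma_{jl}$ with sum $\Gamma_j$. The last term of (\ref{eom}) becomes $\sum_{j,l}\Gamma_{jl}\rho_{jj}\ket l\bra l$. Put $\Gamma=1$. Error terms refer to $r\to0$ with the other rates fixed.

Consider first constant fields and the cascade $4\to3\to2\to1$ with $\Gamma_3\le\Gamma_2=1$. Let $\epsilon=1-\rho_{44}\le1/2$. Stationarity of $\Tr\rho^2$ \cite{sauer}, together with $(\rho^2)_{jj}\ge\rho_{jj}^2$, gives
\[
r\rho_{44}(\rho_{44}-\rho_{33})\le\rho_{22}(\rho_{11}-\rho_{22})+\Gamma_3\rho_{33}(\rho_{22}-\rho_{33})\le\rho_{22}(\epsilon-2\rho_{22})\le\frac{\epsilon^2}8 .
\]
Hence $\epsilon\ge2\sqrt{2r}\,(1-2\epsilon)$ for every $H$. In the dressed basis of Section 4, with dark population $p$ and bright populations $q,q$, the balance equations are $rp=xq$ and $\Gamma_3\rho_{33}=r\rho_{44}$. For $x=\sqrt{2r}$ they give $1/\rho_{44}=(1+\sqrt{2r})^2/(1+r)+r/\Gamma_3$. The supremum is thus again $1-2\sqrt{2r}+O(r)$. Pulses do better.

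\begin{theorem}
Let $r\le1$. For any $N$, any branching ratios and any $H(t)$, including instantaneous pulses,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\rho_{NN}\,dt\le\frac{1+r}{1+2\sqrt r}.
\]
If $\Gamma_2=\Gamma$, periodic $\pi$ pulses on the ladder transitions give the average $1-2\sqrt r+O(r)$.
\end{theorem}

\noindent\emph{Proof.} Let $\lambda$ be the largest eigenvalue of $\rho$ and $d$ a corresponding unit eigenvector. Put $c=|d_N|^2$, $u=1-c$ and $\gamma=\bra dG\ket d\ge rc$. No decay ends in level $N$, and $\Tr(G\rho)\le\lambda\gamma+1-\lambda$. For $\lambda>1/2$ it follows that
\[
\dot\lambda\le u\Tr(G\rho)-\lambda\gamma\le B\equiv u(1-\lambda)-r\lambda c^2,\qquad
\rho_{NN}\le R\equiv\lambda c+(1-\lambda)u .
\]
Take any weak limit of the time-averaged distributions of $(\lambda,u,\rho_{NN})$. For continuous $w\ge0$ supported in $\lambda>1/2$, the function $w(\lambda)\dot\lambda$ is the derivative of a bounded function and averages to zero. So the conditional mean of $B$ at given $\lambda>1/2$ is nonnegative. Since $B$ is concave and $R$ is linear in $u$, it suffices to bound $R$ on the set $B\ge0$. There $\lambda\le u/(u+rc^2)$, and for $u<1/2$,
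\[
R\le\frac{uc(1+rc)}{u+rc^2}\le\frac{1+r}{1+u/c+rc/u}\le\frac{1+r}{1+2\sqrt r}.
\]
The cases $u\ge1/2$ and $\lambda\le1/2$ give at most $1/2$, which is smaller.

For the second claim, start in the ground state and move the contents of the levels cyclically, $N\to1\to2\to N$. Undo this after a fraction $\theta$ of each period. The state stays diagonal. As the period tends to zero, the populations $\pi_j$, labelled by their unmoved positions, obey rate equations with averaged rates. Population $\pi_N$ loses at most $r$ per unit time and gains at least $\theta\pi_1$, so $\pi_1\le r/\theta$ in the steady state. Each intermediate $\pi_j$ is fed only by higher intermediate ones and by fluxes $O(r)$, so it is $O(r)$. The average is at least $(1-\theta)\pi_N\ge1-\theta-r/\theta-O(r)$. Take $\theta=\sqrt r$. $\square$

\medskip
In conclusion, resonant fields leave the top of a four-level ladder less than half filled. When level 2 dominates the decay and $r<r_0$, the detuned condition (\ref{match}) approaches the exact maximum $M(r)$. For a long-lived top level, pulses reduce the missing population by a further factor $\sqrt2$, and by no more.

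\section{Appendix}

\subsection*{Upper bounds of Theorems 1 and 2}

\paragraph{Normalisation.} Put $\bar r=r_0$ for Theorem 1 and $\bar r=1/4$ for Theorem 2. Measure rates in units of $\max(\Gamma,\Gamma_N/\bar r)$. The top level then has the rate $\min(r,\bar r)$, which I rename $r$. The intermediate rates are $g_j\le1$. In Theorem 1 all of them except one, $g_*$, are at most $1/3$. Sums over $j$ run over the intermediate levels.

The claim is $\rho_{NN}\le1/(1+k)$, with $k=2\tau-\tau^2/2$ in Theorem 1 and $k=2\sqrt r$ in Theorem 2. In both cases $k\le1$, with equality at $r=\bar r$. In the first case $dr/dk=4\tau/[(2-\tau^2)^2(2-\tau)]$ increases with $\tau$ and is below $0.61$ at $k=1$, where $\tau=2-\sqrt2$. In the second case $dr/dk\le1/2$. Therefore
\begin{equation}
x(1-k)\ge\bar r-r\quad\text{for }x\ge\tfrac58\text{ (Theorem 1)},\quad x\ge\tfrac12\text{ (Theorem 2)}.\label{slope}
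\end{equation}

\paragraph{Reduction to two variables.} We must show that
\[
\sum_vp_v\big[1-(1+k)|v_N|^2\big]\ge0 .
\]
Suppose that an eigenvector $d$ gives a negative term, since otherwise there is nothing to prove. After rephasing the levels,
\[
d=\sqrt c\,\Big(\sqrt{x_0}\ket1+\sum_j\delta_j\ket j+\ket N\Big),\qquad x_0>0,\quad\delta_j\ge0 .
\]
Define
\[
b=\sum_jg_j\delta_j^2,\qquad x=x_0+\sum_j(1-g_j)\delta_j^2,\qquad y=1-x .
\]
Then $c=1/(1+x+b)$, $x+b<k$ and $p_d=x_0/(r+b)$. The matrix $W=P-p_d\ket d\bra d$ is positive semidefinite and $Wd=0$. Summing (\ref{bal}) over $v\ne d$, with weights $1$ and $p_v$, gives
\begin{equation}
J\equiv\Tr(GW)=1-cx_0\ge c(1+b),\qquad W_{11}=\Tr(GW^2).\label{rest}
\end{equation}
The term of $d$ is $-p_dc(k-x-b)$. It is at least $-\kappa J$, where $\kappa>0$ is defined by
\begin{equation}
x(k-x-b)=\kappa(r+b)(1+b).\label{kap}
\end{equation}
Equivalently,
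\begin{equation}
x(k-x)=\kappa r+b\,[\kappa(1+r+b)+x].\label{kap2}
\end{equation}
Put $Y=\sum_jg_jW_{jj}$ and $V=W_{11}+\sum_j(1-g_j)W_{jj}$, so that $J=Y+rW_{NN}$. The other terms sum to $L=V+Y-kW_{NN}$. It is enough to prove
\begin{equation}
L\ge\kappa J.\label{goal}
\end{equation}
Introduce $\chi=\sqrt{x_0}\ket1+\sum_j(1-g_j)\delta_j\ket j$ and $\phi=\sum_jg_j\delta_j\ket j$. From $Wd=0$ and the Cauchy--Schwarz inequality,
\begin{equation}
W(\chi+\phi+\ket N)=0,\qquad\bra\chi W\ket\chi\le xV,\qquad\bra\phi W\ket\phi\le bY.\label{cs}
\end{equation}
I derive two criteria for (\ref{goal}) and then show that they cover all cases.

\paragraph{First criterion.} Let $\kappa<1$. By (\ref{cs}),
\[
W_{NN}\le\big(\sqrt{xV}+\sqrt{bY}\big)^2\le\Big(x+\frac b{1-\kappa}\Big)\big(V+(1-\kappa)Y\big).
\]
Since $L-\kappa J=V+(1-\kappa)Y-(k+\kappa r)W_{NN}$, inequality (\ref{goal}) follows from
\begin{equation}
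(k+\kappa r)\Big(x+\frac b{1-\kappa}\Big)\le1.\tag{I}
\end{equation}
The same holds for $\kappa=1$, $b=0$, with the fraction omitted.

If $\kappa\le y$, then (\ref{kap}) gives $x+b/(1-\kappa)\le x+b+\kappa b/x\le k-\kappa r$, and (I) holds. \emph{From now on $\kappa>y$}, that is, $\kappa+x>1$. Equation (\ref{kap2}) then implies
\begin{equation}
b\le x(k-x)-\kappa r\le y(x-r)\le\tfrac14 .\label{bsmall}
\end{equation}

\noindent\textbf{Lemma.} \emph{Condition (I) holds if $\kappa<1$, $\kappa(1+b)\le1$, $x(1-k)\ge\bar r-r$ and}
\[
f\equiv y^2-y\kappa+\bar r\kappa^2+\bar ry(1-\kappa)+\bar r^2\kappa(1-\kappa)\ge0 .
\]

\noindent\emph{Proof.} Adding $x(1-k)$ to (\ref{kap}) gives $x(y-b)\ge\kappa(\bar r+b)(1+b)$. With $z=\kappa\bar r$ and $w=\kappa+x$, this yields
\[
x+b\le1-\frac{z+\kappa b}x,\qquad b\le\frac{xy-z}{w+z}.
\]
Also $k+\kappa r\le1+z$. By the first inequality, (I) follows from
\[
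b(\kappa-y)\le\bar r(1-\kappa)\frac{y+z}{1+z}.
\]
Now $(y+z)(w+z)-(1+z)(yw+z)=zx(\kappa-y)\ge0$. By the second inequality it therefore suffices that
\[
\bar r(1-\kappa)(yw+z)-(\kappa-y)(xy-z)\ge0 .
\]
The left side equals $xf+y\bar r^2\kappa(1-\kappa)$. $\square$

\paragraph{Proof of Theorem 2.} Here $x(k-x)\le k^2/4=r$, so $\kappa(1+b)\le1$. Equality $\kappa=1$ requires $b=0$ and $x=k/2$. If $x\le1/2$, then (\ref{bsmall}) gives $b\le r(1-\kappa)$, and the left side of (I) is at most $\frac54\cdot\frac34$. If $x>1/2$, the Lemma applies by (\ref{slope}), because $f\ge(y-\kappa/2)^2$ for $\bar r=1/4$. $\square$

\paragraph{Second criterion.} Assume the hypothesis of Theorem 1, and put $h=k+r$ and $\nu=1-hx$. I claim that (\ref{goal}) follows from
\begin{equation}
x+b\le1-r,\qquad4\nu\,[\kappa(1+r)+x]\ge rh^2(1+x)^2 .\tag{II}
\end{equation}
These conditions give $\nu\ge hb$ and $\nu>0$.

Let $K=\sum_jg_j\sum_{l=1}^N|W_{lj}|^2-g_*W_{**}^2$. Since $W\ket N$ is orthogonal to $d$, we have $(W^2)_{NN}\ge W_{NN}^2/(1-c)$. Put $q=J/(1+r(1-c))\le1$. Then (\ref{rest}) gives
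\[
W_{11}\ge g_*W_{**}^2+\frac{rW_{NN}^2}{1-c}+K\ge2q(g_*W_{**}+rW_{NN})-qJ+K .
\]
For $j\ne*$ we have $1-g_j\ge2qg_j$. This is the only use of $g_j\le1/3$. Hence
\begin{equation}
V\ge qJ+K+(1-g_*)W_{**}.\label{V}
\end{equation}

The vector $\omega=\chi-\ket N$ has $\|\omega\|^2\le1+x$. Use (\ref{cs}), separate the entry $W_{**}$, and apply the Cauchy--Schwarz inequality to the other entries:
\[
W_{NN}-\bra\chi W\ket\chi={\rm Re}\,\bra\omega W\ket\phi\le\sqrt{(1+x)bK}+b(1-g_*)W_{**}.
\]
Insert this, (\ref{cs}) and (\ref{V}) into $L=J+V-hW_{NN}$. The terms in $W_{**}$ have a nonnegative sum because $\nu\ge hb$. Thus
\begin{equation}
L\ge J(1+\nu q)+\nu K-h\sqrt{(1+x)bK}\ge J(1+\nu q)-\frac{h^2(1+x)b}{4\nu}.\label{L}
\end{equation}

By (\ref{rest}), $1/J\le1+x$. By (\ref{kap2}), $x\ge\kappa r>(1-x)r$, and therefore
\[
q\ge\frac{1+b}{1+(1+r)(x+b)}\ge\frac1{1+(1+r)x}.
\]
The value $k=2\tau-r/(1+r)$ now enters through the identity
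\[
1+\frac\nu{1+(1+r)x}-\frac{x(k-x)}r=\frac{(1+r)(1+x)(x-\tau)^2}{r\,[1+(1+r)x]}\ge0 .
\]
Combining these facts with (\ref{L}) and (\ref{kap2}),
\[
\frac LJ\ge\kappa+b\left[\frac{\kappa(1+r)+x}r-\frac{h^2(1+x)^2}{4\nu}\right]\ge\kappa ,
\]
which proves the claim.

\paragraph{Proof of Theorem 1.} We have $r\le r_0=0.20710\ldots$, $h\le1+r_0$ and $rh^2<0.3018$. Four cases exhaust $\kappa>y$.

\emph{(a) $x\le5/8$.} By (\ref{bsmall}), $x+b\le1-y(y+r)\le1-r$, since $y\ge3/8$ and $r<9/40$. Also $4\nu>0.98$, $\kappa(1+r)+x>1$ and $rh^2(1+x)^2<0.80$. So (II) holds.

\emph{(b) $5/8<x\le5/7$ and $\kappa\ge3/4$.} By (\ref{kap}), $x+b\le k-\kappa r/x\le1-r$. The ratio of the two sides of the second condition in (II) increases with $\kappa$ and decreases with each of $x$, $r$ and $h$. At $\kappa=3/4$, $x=5/7$, $r=r_0$, $h=1+r_0$ the left side exceeds $0.892$ and the right side is below $0.887$. So (II) holds.

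\emph{(c) $x>5/8$ and $\kappa<3/4$.} By (\ref{bsmall}), $\kappa(1+b)<1$. View $f$ as a quadratic in $y$. For $\kappa\le0.1$ its coefficients are nonnegative. Its discriminant is
\[
[(1+r_0)\kappa-r_0]^2-4r_0(1-r_0)\kappa^2-4r_0^2\kappa\approx0.80025\kappa^2-0.67157\kappa+0.04289 .
\]
This is convex, and it is below $-0.01$ at $\kappa=0.1$ and at $\kappa=3/4$. So $f\ge0$, and the Lemma applies by (\ref{slope}).

\emph{(d) $x>5/7$.} By (\ref{slope}), $x(k-x)\le xy-r_0+r<r$, because $xy<10/49<r_0$. Hence $\kappa(1+b)<1$ by (\ref{kap}). View $f$ as a quadratic in $\kappa$. For $y\le0.03$ its coefficients are nonnegative. Its discriminant is
\[
[(1+r_0)y-r_0^2]^2-4r_0(1-r_0)(y^2+r_0y)\approx0.80025y^2-0.23959y+0.00184 .
\]
This is convex, and it is below $-0.001$ at $y=0.03$ and at $y=2/7$. So the Lemma applies. $\square$

\subsection*{Proof of Theorem 3}

The supremum is at least $M(r)=1-2\sqrt{2r}+O(r)$. For the converse put $\Gamma=1$, and take ladder steady states with $r\to0$ and $\epsilon=1-\rho_{44}=O(\sqrt r)$. Write $P=p\ket d\bra d+W$, with $p$ the largest eigenvalue.

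The largest eigenvalue of $\rho$ is at least $1-\epsilon$. So $1-|d_4|^2$, $|d_1|^2$ and $F=\Tr(G\rho)$ are all $O(\sqrt r)$. By (\ref{bal}),
\[
F|d_1|^2=(1+o(1))\bra dG\ket d\ge(1+o(1))\,r .
\]
Hence $F$, $|d_1|^2$ and $1/p$ are of exact order $\sqrt r$, while $d_2$, $d_3$ and $\|Gd\|$ are $O(\sqrt r)$. Also $\Tr W=O(1)$ and $W_{44}\to0$. It follows that
\[
\epsilon\ge(1+o(1))\big(|d_1|^2+F\Tr W\big)\ge(2+o(1))\sqrt{r\Tr W}.
\]
It remains to show that every limit point $W_0$ of $W$ has $\Tr W_0\ge2$.

Shift $H$ by a constant so that $\bra dH\ket d=0$. The right side of (\ref{lyap}) is $O(1)$. Applying (\ref{lyap}) to $d$ gives $\|Hd\|=O(\sqrt r)$, and then $[H,W]=O(1)$. The $(1,1)$ entry of (\ref{lyap}) gives $2|\Omega_1P_{12}|\ge1$. Since $P_{12}=O(1)$, $|\Omega_1|$ is bounded below.

Let $\Lambda$ be the norm of the block of $H$ on levels 2 and 3. The second component of $Hd$ gives $\Omega_1=O(r^{1/4}(1+\Lambda))$, so $\Lambda\to\infty$ and $\Omega_1=o(\Lambda)$. The other components show that $\Omega_3$, $H_{11}$ and $H_{44}$ are $o(\Lambda)$. Along a subsequence, $H/\Lambda$ therefore tends to a nonzero $H_0$ supported on levels 2 and 3, and $[H_0,W_0]=0$.

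Let $\Pi_0$ project onto the range of $H_0$. It is a limit of spectral projectors $\Pi$ of $H$. Multiplying (\ref{lyap}) by $\Pi$ and taking the trace gives
\[
\Pi_{11}=p\,{\rm Re}\,\bra d\Pi G\ket d+{\rm Re}\Tr(\Pi GW).
\]
Here $\Pi_{11}\to0$, $\Pi d\to0$ and $p\|Gd\|=O(1)$. So $\Tr(G\Pi_0W_0\Pi_0)=0$, which forces $\Pi_0W_0=0$.

Thus $W_0$ is supported on $\ket1$ and at most one further unit vector $n$, which lies in the span of levels 2 and 3. Put $g=\bra nG\ket n\le1$. Summing (\ref{bal}) over $v\ne d$ as in (\ref{rest}) and passing to the limit gives
\[
g\bra nW_0\ket n=1,\qquad(W_0)_{11}=g\bra nW_0^2\ket n\ge1/g .
\]
Hence $\Tr W_0\ge2/g\ge2$. $\square$

\end{document}
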